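\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{The best constant in the perturbation theorem\\ for elliptic measure on chord arc domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how small a perturbation of a divergence form elliptic operator must be in order that the two elliptic measures satisfy a reverse H\"older inequality with a prescribed exponent. The perturbation is measured by a Green potential which involves the difference of the coefficients in only one direction, with no supremum over Whitney balls. The threshold is an explicit function of the exponent and of the relative distortion of the two matrices, and does not otherwise depend on the operators, the domain or the dimension. We prove that it is optimal for every exponent and every distortion greater than one. For continuous perturbations of the Laplacian in the ball and exponent $2$, the exact threshold is $4\log 2-2$.
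\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the size of the perturbations of an elliptic operator under which elliptic measure keeps its reverse H\"older estimates. Two operators $L_0=\dv A_0\nabla$ and $L_1=\dv A_1\nabla$ in a domain $\Om$ have elliptic measures $\om_0$ and $\om_1$, which in general may be mutually singular. A theorem of Fefferman, Kenig and Pipher \cite{FKP} for Lipschitz domains, extended to chord arc domains by Milakis, Pipher and Toro \cite{MPT}, says that $d\om_1/d\om_0$ satisfies a reverse H\"older inequality with exponent $2$ once a Carleson norm of $A_1-A_0$ is below some $\eps_0>0$.

A chord arc domain (CAD) is a non-tangentially accessible (NTA) domain, in the sense of \cite{JK}, whose surface measure $\sigma$ is Ahlfors regular. For measures $\mu,\nu$ on $\partial\Om$ and $p>1$, we write $\mu\in B_p(\nu)$ if $\mu\ll\nu$ and the $L^p(\nu)$ average of $d\mu/d\nu$ on each surface ball is at most a fixed multiple of its $L^1(\nu)$ average. We write $\mu\in A_\infty(\nu)$ if this holds for some $p$. The value of $p$ governs the Dirichlet problem: if that problem is solvable for $L_0$ in $L^s(\sigma)$ and $\om_1\in B_p(\om_0)$, then it is solvable for $L_1$ in $L^{sp/(p-1)}(\sigma)$.

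The perturbation theory goes back to Fabes, Jerison and Kenig \cite{FJK}, Dahlberg \cite{D} and R.~Fefferman \cite{F}. After \cite{MPT} it was carried to one-sided chord arc domains and to non-symmetric operators in \cite{CHM,CHMT}. Akman, Hofmann, Martell and Toro \cite{AHMT} treated every exponent $p$, as well as large Carleson norms, in one-sided NTA domains with the capacity density condition. Theirs is the result closest to ours. The supremum over Whitney balls in the Carleson norm can be replaced by an $L^r$ average with $r$ large, see \cite{FKP,DNU}. Other kinds of perturbations are studied in \cite{FP,AH}, and sets without connectivity in \cite{CHPM}. As far as we know, whenever an exponent is prescribed in this literature, the admissible size of the perturbation is an unspecified number depending on the dimension, the ellipticity constants and the domain.

Our goal is to find this number. A best constant requires a definite norm, and we use the supremum of a Green potential, which is invariant under changes of variables. It is controlled by the square of the Carleson norm of \cite{MPT}, but it sees only the vector $(A_1-A_0)^T\nabla G$, where $G$ is the Green's function of $L_0$. In this norm the threshold for the exponent $p$ is
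\[
\Lambda\log\frac{\Lambda p}{\Lambda p-1}-\frac1p ,
\]
where $\Lambda=(K+1)^2/4K$ for symmetric matrices with $K^{-1}A_0\le A_1\le KA_0$. The same formula holds for negative $p$, and this range contains the theorem on large perturbations. The underlying estimate is valid in every bounded domain. About half of the paper is devoted to proving that the formula is exact.

Several ideas come from elsewhere. For $\Lambda=1$ the number above is the sharp threshold in Vasyunin's reverse H\"older inequality for $A_\infty$ weights on an interval \cite{V}. Our auxiliary function is a Bellman function of the same kind, and the probabilistic analogue is the theory of exponentials of $BMO$ martingales \cite{Ka}. Integrating the equation for $L_1$ against the Green's function of $L_0$ is the method of \cite{CHMT,FP}. That only part of the matrix needs to be controlled is known for flat boundaries, see \cite{DFM}. In the proof of optimality we use Burkholder's principle that an inequality forces the existence of a special function \cite{Bu}, an averaging device of Patterson \cite{P}, and the transference of martingales by rapid oscillations, as in \cite{Bo}.

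\section{Preliminaries}

We now fix notation, quote the earlier theorems and state ours. Throughout, $\Om\subset\R^n$, $n\ge3$, is a bounded domain containing $0$, and $\delta(X)=\operatorname{dist}(X,\partial\Om)$. For $Q\in\partial\Om$ we put $\Delta=\Delta(Q,r)=B(Q,r)\cap\partial\Om$ and $T(\Delta)=\overline B(Q,r)\cap\Om$. Matrices carry the operator norm, and $|z|_S^2=Sz\cdot z$.

The matrices $A_0,A_1$ are real, bounded, measurable and uniformly elliptic, with symmetric parts $S_0,S_1$. We set $E=A_1-A_0$. The elliptic measure $\om_i^X$ represents the value at $X$ of the variational solution of $L_iu=0$ with Lipschitz data, and $\om_i=\om_i^0$. The Green's function of $L_0$ is $G_0(X,Y)$, so that $\int G_0(\cdot,Y)g(Y)\,dY$ solves $L_0v=-g$ with zero data (see \cite{GW}). We write $G(Y)=G_0(0,Y)$.

The classical hypothesis involves $a(X)=\sup_{B(X,\delta(X)/2)}\|E\|$ and reads
\begin{equation}\label{old}
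\sup_\Delta\frac1{\om_0(\Delta)}\int_{T(\Delta)}a^2\,\frac{G}{\delta^2}\,dX\le\eps_0^2 .
\end{equation}

\begin{thm}[{\cite[Theorem 2.9]{MPT}}]\label{mpt}
If $\Om$ is a CAD, $A_0$ and $A_1$ are symmetric, and \eqref{old} holds with $\eps_0$ small enough, then $\om_1\in B_2(\om_0)$.
\end{thm}

\begin{thm}[\cite{AHMT}]\label{ahmt}
Let $\Om$ be a one-sided NTA domain with the capacity density condition. If \eqref{old} holds with some finite $\eps_0$, then $\om_1\in A_\infty(\om_0)$. If $p>1$ and $\eps_0$ is small in terms of $p$, $n$, ellipticity and $\Om$, then $\om_1\in B_p(\om_0)$.
\end{thm}

In place of $a$ we use the pointwise quantities
\begin{equation}\label{defV}
b=\frac{E^T\nabla G}{2G},\qquad V=|b|^2_{S_1^{-1}},\qquad
\Lambda(Y)=1+\tfrac14\big\|S_1^{-1/2}ES_0^{-1/2}\big\|^2 .
\end{equation}
If the matrices are symmetric and $K^{-1}A_0\le A_1\le KA_0$, then $\Lambda(Y)\le (K+1)^2/4K$. Only the behavior near the boundary matters, so we let $V_r=V\mathbf 1_{\{\delta<r\}}$ and
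\[
\cP_r=\sup_{X\in\Om}\int_\Om G_0(X,Y)V_r(Y)\,dY,\qquad
\cP=\lim_{r\to0}\cP_r,\qquad
\Lambda_*=\lim_{r\to0}\esssup_{\delta(Y)<r}\Lambda(Y).
\]
From now on $p\in\R\setminus[0,1]$ and $q=p/(p-1)>0$. For $\Lambda\ge1$ define
\begin{equation}\label{kappa}
\kappa(p,\Lambda)=\int_0^1\frac{v\,dv}{p(\Lambda p-v)}=\Lambda\log\frac{\Lambda p}{\Lambda p-1}-\frac1p .
\end{equation}
This function is positive and continuous. It decreases strictly in $\Lambda$, and in $|p|$ on each of the two half-lines. It tends to $\infty$ as $p\uparrow0$. Our main result is the following.

\begin{thm}\label{main}
Let $\Om$ be a CAD, or more generally a bounded NTA domain. Suppose that $\Lambda_*\le\Lambda$ and
\[
\cP<\kappa(p,\Lambda).
\]
If $p>1$ then $\om_1\in B_p(\om_0)$. If $p<0$ then $\om_0\in B_{1-p}(\om_1)$. In particular, $\cP<\infty$ implies $\om_1\in A_\infty(\om_0)$.
\end{thm}

By Proposition \ref{norms} below, \eqref{old} implies $\cP\lesssim\eps_0^2$, so Theorem \ref{main} contains Theorem \ref{mpt}. There is no converse bound. For instance, $V=0$ whenever $E^T\nabla G=0$, and if $L_0$ is the Laplacian then $V\lesssim\|E\|^2/\delta^2$ pointwise near the boundary. The threshold cannot be raised.

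\begin{thm}\label{sharp}
Let $n\ge3$, $p\notin[0,1]$, $K>1$, $\Lambda=(K+1)^2/4K$ and $\ell'>\kappa(p,\Lambda)$. In the unit ball there are symmetric uniformly elliptic matrices with $K^{-1}A_0\le A_1\le KA_0$ and $\cP\le\ell'$, such that $\om_0$ is normalized surface measure and the conclusion of Theorem \ref{main} for the exponent $p$ is false.
\end{thm}

For the Laplacian the threshold is exact even if the whole matrix $E$ is measured, and the borderline case can be decided.

\begin{thm}\label{laplace}
Let $\Om$ be the unit ball, $A_0=I$ and $p>1$. For $A_1$ symmetric, elliptic, continuous on $\overline\Om$ and equal to $I$ on $\partial\Om$, let
\[
\cN(A_1)=\lim_{r\to0}\ \sup_{X\in\Om}\int_{\{\delta<r\}}G_0(X,Y)\frac{\|A_1(Y)-I\|^2}{\delta(Y)^2}\,dY .
\]
If $\cN(A_1)<4\big(\log\frac p{p-1}-\frac1p\big)$, then $\om_1\in B_p(\sigma)$. There is such a matrix for which equality holds and $\om_1\notin B_p(\sigma)$.
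\end{thm}

The ellipticity constants of the examples in Theorem \ref{sharp} depend on $\ell'$. Thus for $\Lambda>1$ we do not exclude a larger threshold for one particular $L_0$, and we do not decide the case $\cP=\kappa(p,\Lambda)$.

In Sections 2 and 4, the constants implicit in $\lesssim$ and $\simeq$ may depend on $\Om$ and on ellipticity. They affect the constant in the reverse H\"older inequality, but not the threshold. We shall need the standard boundary estimates in NTA domains, for which we refer to \cite{JK,Ke}, and to \cite{LP} in the non-symmetric case. Here $A(Q,r)$ is a corkscrew point and $Q_X$ is a boundary point nearest to $X$.

\begin{lemma}\label{nta}
Let $\Om$ be a bounded NTA domain. There are $\alpha>0$ and $M_0>1$ such that the following hold for any elliptic $L_0$, all $Q\in\partial\Om$ and all small $r$, with $\Delta=\Delta(Q,r)$.
\begin{enumerate}
\item[(i)] $\om_0$ is doubling, $\om_0(\Delta)\simeq r^{n-2}G(A(Q,r))$, and $\om_0^X(2\Delta)\gtrsim1$ for $X\in T(\Delta)$.
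\item[(ii)] A subsolution $u\le1$ in $B(Q,r)\cap\Om$ which is continuous up to $\Delta$ and nonpositive there satisfies $u(X)\lesssim(|X-Q|/r)^\alpha$.
\item[(iii)] If $A_1=A_0$ in $T(M_0\Delta)$, then $\om_1/\om_1(\Delta)\simeq\om_0/\om_0(\Delta)$ as measures on $\Delta$.
\item[(iv)] $G(Y)\lesssim\om_0(\Delta)\,G_0(A(Q,r),Y)$ for $Y\in T(\Delta)$. Moreover, if $|X-Y|\ge\delta(X)/16$, then
\[
G_0(X,Y)\lesssim\Big(\frac{\delta(X)}{|X-Y|}\Big)^{\alpha}\frac{G(Y)}{\om_0(\Delta(Q_X,|X-Y|))}.
\]
\end{enumerate}
\end{lemma}

Parts (iii) and (iv) are the usual consequences of (i), (ii) and the comparison principle; compare \cite[Section 7]{MPT}. The geometry of $\Om$ enters the proof of Theorem \ref{main} only through this lemma.

\section{An estimate in arbitrary bounded domains}

The threshold is the length of the longest interval on which a certain differential inequality can be solved. For a $C^2$ function $\psi$ of one variable, the inequality is
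\begin{equation}\label{ode}
\big(\beta+\sqrt\Lambda\,p\,\psi'\zeta\big)^2\le\psi'\beta^2+\big(p(\psi')^2-\psi''\big)\zeta^2\qquad\text{for all }\beta,\zeta\in\R .
\end{equation}

\begin{lemma}\label{odelemma}
If \eqref{ode} has a solution on an interval, then the length of that interval is at most $\kappa(p,\Lambda)$. Conversely, let $0<v_0<1$ and $\ell(v_0)=\int_0^{v_0}\frac{v\,dv}{p(\Lambda p-v)}$. Then \eqref{ode} has a smooth solution on $[0,\ell(v_0))$ with $\psi(0)=0$ and $1<\psi'\le1/(1-v_0)$.
\end{lemma}

\begin{proof}
Taking $\zeta=0$ gives $\psi'\ge1$. Equality is impossible, since the coefficient of $\beta\zeta$ would not vanish. So $\psi'=1/(1-v)$ with $0<v<1$, and $p(\psi')^2-\psi''=(\psi')^2(p-v')$. For $x>1$, the inequality $(\beta+c\zeta)^2\le x\beta^2+d\zeta^2$ holds for all $\beta,\zeta$ exactly when $(1-1/x)d\ge c^2$. Hence \eqref{ode} is equivalent to $v(p-v')\ge\Lambda p^2$, that is, to
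\[
-\frac{v\,v'}{p(\Lambda p-v)}\ge1 .
\]
Integration gives the first assertion. For the second, solve the case of equality with $v(0)=v_0$.
\end{proof}

For continuous $f\ge0$ on $\partial\Om$ for which both integrals below are positive, let
\[
J_p(f)=\Big(\int f\,d\om_1\Big)^{p}\Big(\int f^q\,d\om_0\Big)^{1-p},\qquad I_p=\sup_fJ_p(f).
\]
The supremum is unchanged if $f$ ranges over positive Lipschitz functions, or over bounded Borel functions. Let $k$ be the density with respect to $\om_0$ of the absolutely continuous part of $\om_1$. By H\"older's inequality, and by testing with truncations of $k^{p-1}$, we have $I_p=\int k^p\,d\om_0$. The one exception is that $I_p=\infty$ if $p>1$ and $\om_1\not\ll\om_0$. For $p<0$, finiteness of $I_p$ forces $k>0$ $\om_0$-a.e., that is, $\om_0\ll\om_1$.

\begin{thm}\label{global}
Let $\Om$ be any bounded domain. Suppose that $E=0$ near $0$ and that $\Lambda(Y)\le\Lambda$ a.e. Let $\Phi(X)=\int_\Om G_0(X,Y)V(Y)\,dY$. If $\sup\Phi<\ell(v_0)$ for some $v_0\in(0,1)$, then
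\[
I_p\le\exp\Big(\frac{p(p-1)}{1-v_0}\,\Phi(0)\Big).
\]
\end{thm}

\begin{proof}
Fix a Lipschitz function $f$ with positive infimum, and let $u$ be the $L_1$-solution with data $f$. It is bounded above and away from zero.

We may assume that $E$ has compact support. Indeed, replace $E$ by $E\mathbf 1_{\Om_j}$ for an exhaustion $\Om_j$ of $\Om$. This increases neither $\Phi$ nor $\Lambda(Y)$. The resulting solutions satisfy $\|\nabla(u_j-u)\|_2\le C\|\nabla u\|_{L^2(\Om\setminus\Om_j)}\to0$, and so $u_j(0)\to u(0)$.

Now $V\in L^1$. The potentials of $\min(V,j)$ increase to $\Phi$ and have energy at most $\sup\Phi\int V$. Hence $\Phi\in W_0^{1,2}(\Om)$, and the equation $L_0\Phi=-V$ may be tested with bounded functions in $W^{1,2}_0(\Om)$. Take $\psi$ from Lemma \ref{odelemma}, always evaluated at $\Phi$, and set
\[
F=u^qe^{-p\psi},\qquad w=(q-1)\frac{\nabla u}u,\qquad z=\nabla\Phi,\qquad g=\min(G,m).
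\]
Then $F\in W^{1,2}\cap L^\infty$, $g\in W_0^{1,2}\cap L^\infty$ and $\nabla F=pF(w-\psi'z)$. We take $m$ so large that $g=G$ near $\supp E$, so that $Ew\cdot\nabla g=2g\,w\cdot b$. Testing $L_1u=0$ with $(q-1)gF/u$, and $L_0\Phi=-V$ with $gF\psi'$, gives
\begin{align*}
-\int FA_1w\cdot\nabla g&=\int gF\,A_1w\cdot(w-p\psi'z),\\
\int F\psi'A_0z\cdot\nabla g&=\int gF\big[\psi'V-p\psi'A_0z\cdot w+(p(\psi')^2-\psi'')|z|_{S_0}^2\big].
\end{align*}
We add these identities and put $N=\frac12(A_0+A_1^T)$. The result is
\begin{equation}\label{identity}
-\frac1p\int A_0\nabla F\cdot\nabla g=\int gF\Big[|w|_{S_1}^2+2w\cdot(b-p\psi'Nz)+\psi'V+(p(\psi')^2-\psi'')|z|^2_{S_0}\Big].
\end{equation}
Since $N=S_1-\frac12E$, we have $|Nz|^2_{S_1^{-1}}=|z|^2_{S_0}+\frac14|Ez|^2_{S_1^{-1}}\le\Lambda|z|_{S_0}^2$. The first two terms in the bracket therefore add up to at least
\[
-|b-p\psi'Nz|^2_{S_1^{-1}}\ge-\big(\sqrt V+\sqrt\Lambda\,|p|\,\psi'|z|_{S_0}\big)^2 .
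\]
By \eqref{ode}, the bracket is nonnegative.

Let $u_0$ be the $L_0$-solution with data $f^q$. The left side of \eqref{identity} does not change if $F$ is replaced by $F-u_0$, which lies in $W^{1,2}_0(\Om)$ and is continuous near $0$. The function $g$ is a supersolution of the adjoint of $L_0$. Its Riesz measure is a probability measure whose support shrinks to $0$ as $m\to\infty$. We conclude that $p^{-1}(u_0(0)-F(0))\ge0$. For either sign of $p$ this gives $F(0)^{p-1}\le u_0(0)^{p-1}$, which says that
\[
J_p(f)\le\exp\big(p(p-1)\psi(\Phi(0))\big).
\]
Finally, $\psi(\Phi(0))\le\Phi(0)/(1-v_0)$.
\end{proof}

\section{Reverse H\"older inequalities for perturbation operators on CADs}

In this section $\Om$ is a bounded NTA domain. We first compare $\cP_r$ with the Carleson norm
\[
\cC_r=\sup_\Delta\frac1{\om_0(\Delta)}\int_{T(\Delta)}V_r\,G\,dX ,
\]
and then localize Theorem \ref{global} with no loss in the threshold.

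\begin{prop}\label{norms}
There is $\theta>0$ such that $\cC_r\lesssim\cP_r\lesssim\cC_r+\cC_r^\theta$ for $r\le\delta(0)/4$. If \eqref{old} holds, then $\cP_r\lesssim\eps_0^2$.
\end{prop}

\begin{proof}
For small $\Delta$, the bound $\int_{T(\Delta)}V_rG\lesssim\cP_r\,\om_0(\Delta)$ follows from the first estimate in Lemma \ref{nta}(iv). For large $\Delta$ it follows by taking $X=0$ in the definition of $\cP_r$.

For the converse fix $X$, and let $B_j=B(X,2^{-j}\delta(X))$ for $j\ge4$. The second estimate in Lemma \ref{nta}(iv), summed over dyadic annuli, gives $\int_{\Om\setminus B_4}G_0(X,\cdot)V_r\lesssim\cC_r$. Since $G_0(X,Y)\lesssim|X-Y|^{2-n}$, the integral over $B_4$ is at most a constant times $\sum_{j\ge4}m_j$, where
\[
m_j=(2^{-j}\delta(X))^{2-n}\int_{B_j}V_r .
\]
These numbers vanish unless $\delta(X)<2r$, and then $G$ is a positive adjoint solution in $B(X,\delta(X)/2)$. Lemma \ref{nta}(i) gives $m_j\lesssim2^{j(n-2)}\cC_r$. The inequalities of Caccioppoli and Harnack, together with the interior H\"older continuity of $G$, give $m_j\lesssim2^{-j\alpha'}\|E\|^2_{L^\infty(B_4)}$ for some $\alpha'>0$. A weighted geometric mean of the two bounds yields $\sum m_j\lesssim\cC_r^\theta$.

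Now assume \eqref{old}. On $B_4$ we have $a\ge\|E\|_{L^\infty(B_4)}$. Hence $\|E\|_{L^\infty(B_4)}\lesssim\eps_0$ by Lemma \ref{nta}(i), and $\sum m_j\lesssim\eps_0^2$. The bound for $m_4$ also shows that $\int_{B_4}V_rG\lesssim\int_{B_4}a^2G\delta^{-2}$. Covering $T(\Delta)$ by such balls with bounded overlap, we get $\cC_r\lesssim\eps_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the continuity of $\kappa$ we may increase $\Lambda$ slightly and fix a small $r_0$ such that $\Lambda(Y)\le\Lambda$ on $\{\delta<r_0\}$ and $\cP_{r_0}<\kappa(p,\Lambda)$. Constants may now depend on these data. Let $\Delta=\Delta(Q,r)$ with $M_0r<r_0$. Let $L'$ be the operator whose matrix is $A_1$ in $T(M_0\Delta)$ and $A_0$ elsewhere. Denote its elliptic measure by $\om'$, and the corresponding density by $k'$.

Theorem \ref{global} applies to $L_0$ and $L'$, with $v_0$ independent of $\Delta$. By Proposition \ref{norms} and doubling, the value of the potential at $0$ is $\int_{T(M_0\Delta)}VG\lesssim\om_0(\Delta)$. Therefore
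\[
\int(k')^p\,d\om_0\le1+C\om_0(\Delta).
\]
The function $\varphi(x)=x^p-1-p(x-1)$ is nonnegative, and $x^p\le2\varphi(x)+C_p$. Moreover $p(\int k'd\om_0-1)\ge0$, because $\int k'd\om_0\le1$ with equality if $p>1$. It follows that $\int\varphi(k')\,d\om_0\le C\om_0(\Delta)$, and hence
\begin{equation}\label{local}
\int_\Delta(k')^p\,d\om_0\lesssim\om_0(\Delta).
\end{equation}

Next we check that $\om'(\Delta)\simeq\om_0(\Delta)$. By Lemma \ref{nta}(i), $\om_0^X(\Delta)\lesssim(\om')^X(2M_0\Delta)$ in $T(M_0\Delta)$. Outside this set the two sides solve the same equation, so the maximum principle extends the inequality to $X=0$. Doubling gives $\om_0(\Delta)\lesssim\om'(\Delta)$, and the two operators can be interchanged.

Lemma \ref{nta}(iii) now shows that $\om_1\simeq\frac{\om_1(\Delta)}{\om_0(\Delta)}\,\om'$ on $\Delta$. Thus $\om_1\ll\om_0$ if $p>1$, $\om_0\ll\om_1$ if $p<0$, and \eqref{local} becomes
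\[
\frac1{\om_0(\Delta)}\int_\Delta k^p\,d\om_0\lesssim\Big(\frac{\om_1(\Delta)}{\om_0(\Delta)}\Big)^p .
\]
A finite covering extends this to all surface balls. For $p>1$ it says that $\om_1\in B_p(\om_0)$. For $p<0$ the integral equals $\int_\Delta(d\om_0/d\om_1)^{1-p}d\om_1$, and the inequality says that $\om_0\in B_{1-p}(\om_1)$. If $\cP<\infty$, the hypothesis holds for all $p<0$ close to $0$. The last assertion follows, since $A_\infty$ is a symmetric relation among doubling measures.
\end{proof}

Since $VG\simeq|E^T\nabla G|^2/G$, the theorem and Proposition \ref{norms} also give a statement in the traditional form.

\begin{cor}
Suppose that $\int_{T(\Delta)}|E^T\nabla G|^2G^{-1}\,dX\le\eps\,\om_0(\Delta)$ for all small surface balls $\Delta$. Then $\om_1\in A_\infty(\om_0)$. Given $p>1$, if $\eps$ is small enough then $\om_1\in B_p(\om_0)$.
\end{cor}

\section{Optimality of the threshold}

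Here we prove Theorem \ref{sharp}. Fix $K_1\in(1,K)$ and $\ell<\ell'$ such that $\ell>\kappa(p,\Lambda_1)$, where $\Lambda_1=(K_1+1)^2/4K_1$. We first show that no function can play the role of $u^qe^{-p\psi(\Phi)}$ when $\Phi$ ranges over $(0,\ell)$. By duality this produces a parabolic example. We convert it into a periodic elliptic one, and iterate the latter at smaller and smaller scales.

Let $U=(0,\infty)\times(0,\ell)$, with points $y=(y_1,y_2)$. For $e\in\R^2$, $\beta\in\R$ and $\lambda\in\{1,K_1\}$, consider the constant coefficient operators
\[
\cD=\lambda e_1^2\partial_1^2+(\lambda+1)e_1e_2\partial_1\partial_2+e_2^2\partial_2^2-2\sqrt\lambda\,\beta e_1\partial_1-\beta^2\partial_2 .
\]
This family is invariant under dilations of $y_1$. For $M\ge1$, let $\mathcal H_M$ be the set of measurable functions $H$ on $U$ with
\[
y_1^{\min(1,q)}\le H(y)\le M\big(1+y_1^{\max(1,q)}\big).
\]

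\begin{lemma}\label{nobell}
No $H\in\mathcal H_M$ satisfies $p\,\cD H\ge0$ in the sense of distributions for all $\cD$.
\end{lemma}

\begin{proof}
Suppose that $H$ does. The choice $\lambda=1$, $\beta=0$ shows that $pH$ is convex. Given $a,a'\in(0,\ell)$, write $a=\theta a'+(1-\theta)a''$ with $\theta\in(0,1)$ and $a''\in(0,\ell)$. Along the segment from $(0,a'')$ to $(y_1/\theta,a')$ we find that $H(y_1,a)\le\theta H(y_1/\theta,a')+M$ if $p>1$, and that $H(y_1,a)\ge\theta H(y_1/\theta,a')$ if $p<0$. In both cases, for any $a,a'$ there are $C,\mu>0$ such that
\begin{equation}\label{harnack}
H(y_1,a)\le C+CH(\mu y_1,a')\qquad\text{for all }y_1>0 .
\end{equation}

We now make $H$ homogeneous. Let $r$ be the infimum of those $s$ for which $\int_1^\infty H(t,\ell/2)t^{-s}\frac{dt}t$ is finite. It lies between $1$ and $q$. For $0<\eps<r/2$ let $w_\eps(t)=t^{\eps-r}\min\{1,(R/t)^{2\eps}\}$, where $R$ is so large that the finite number $c_\eps=\int_1^\infty H(t,\ell/2)w_\eps(t)\frac{dt}t$ exceeds $1/\eps$. Put
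\[
H_\eps(y)=\frac1{c_\eps}\int_1^\infty H(ty_1,y_2)\,w_\eps(t)\,\frac{dt}t .
\]
By \eqref{harnack} this function is finite, and it satisfies $p\,\cD H_\eps\ge0$ for all $\cD$. The ratio $w_\eps(t/y_1)/w_\eps(t)$ lies between $y_1^{r-\eps}$ and $y_1^{r+\eps}$. So for fixed $y$, as $\eps\to0$,
\[
H_\eps(y)=(y_1^r+o(1))H_\eps(1,y_2)+o(1).
\]
Since $H_\eps(1,\ell/2)=1$ and $\int_1^\infty w_\eps\frac{dt}t\le2/r$, it follows from \eqref{harnack} that $H_\eps(1,y_2)$ stays bounded above and away from zero. By convexity, a subsequence of $H_\eps$ converges locally uniformly. The limit has the form $H^*=y_1^rW(y_2)$ with $W>0$, and $p\,\cD H^*\ge0$ for all $\cD$. After mollifying in $y_2$, we may assume that $W$ is smooth on an interval of length greater than $\kappa(p,\Lambda_1)$.

If $r=1$, then for $e_2=0$ and $\beta=1$ the expression $\cD H^*$ is a nonconstant affine function of $e_1$, which is impossible. So $\tilde p=r/(r-1)$ is defined. It has the sign of $p$, and $|\tilde p|\ge|p|$. Write $W=\exp(-\tilde p\psi)$. For $y_1=1$, $\lambda=K_1$, $e_1=w/((r-1)\sqrt{K_1})$ and $e_2=\zeta$ we compute
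\[
0\le\frac{\cD H^*}{\tilde p\,W}=w^2-2w\big(\beta+\sqrt{\Lambda_1}\,\tilde p\,\psi'\zeta\big)+\psi'\beta^2+\big(\tilde p(\psi')^2-\psi''\big)\zeta^2 .
\]
Minimizing in $w\in\R$ gives \eqref{ode} with parameters $\tilde p,\Lambda_1$. As $\kappa(\tilde p,\Lambda_1)\le\kappa(p,\Lambda_1)$, this contradicts Lemma \ref{odelemma}.
\end{proof}

Let $\T=\R^{n-1}/\mathbb Z^{n-1}$. The next lemma is the place where we use that $n-1\ge2$.

\begin{lemma}\label{parabolic}
For every $M\ge1$ there are symmetric matrices $D_0,D_1$, a vector field $\mathbf v$, and functions $c\ge0$, $h>0$ and $0<\phi<\ell$, all smooth in $(x,s)\in\T\times\R$, with the following properties. The coefficients $D_0,D_1,\mathbf v,c$ vanish for $s\notin(0,1)$, and
\begin{gather}
0\le D_0\le D_1\le K_1D_0,\qquad(\mathbf v\cdot\xi)^2\le4c\,D_1\xi\cdot\xi\quad\text{for all }\xi,\label{p1}\\
\partial_sh+\dv(D_1\nabla h)+\mathbf v\cdot\nabla h=0,\qquad\partial_s\phi+\dv(D_0\nabla\phi)+c=0,\label{p2}\\
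\Big(\int_\T h(x,0)\,dx\Big)^p\Big(\int_\T h(x,1)^q\,dx\Big)^{1-p}>M.\label{p3}
\end{gather}
\end{lemma}

\begin{proof}
The set $\mathcal H_M$ is convex, and it is weak-$*$ compact in a weighted $L^\infty$ space. By Lemma \ref{nobell} it is covered by the open sets $\{p\int H\,\cD^*\nu<0\}$, where $0\le\nu\in C_c^\infty(U)$ and $\cD^*$ is the formal adjoint. Take a finite subcover, indexed by $j$. The image of $\mathcal H_M$ under $H\mapsto(p\int H\cD_j^*\nu_j)_j$ is compact and convex, and it misses the closed positive orthant. Separate the two by a hyperplane, and absorb its nonnegative coefficients into the $\nu_j$. We obtain
\[
\rho=\sum_j\cD_j^*\nu_j\qquad\text{with}\qquad p\int H\rho<0\quad\text{for all }H\in\mathcal H_M .
\]
Since $\int\rho=0$, we may normalize so that $\int\rho^+=\int\rho^-=1$. Let $\xi_0=\int y_1\rho^-$ and $\xi_1=\int y_1^q\rho^+$. Choose $H$ equal to its upper bound where $p\rho>0$ and to its lower bound elsewhere. This gives $\xi_0>M(1+\xi_1)$ if $p>1$, and $\xi_1>M(1+\xi_0)$ if $p<0$. In both cases $\xi_0^p\xi_1^{1-p}>M$.

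Let $\mathcal R\subset U$ be a closed rectangle whose interior contains the supports of the $\nu_j$. Take a smooth $\pi_0>\rho^-$ on $\mathcal R$, uniformly close to $\rho^-$, and let $\pi_1=\pi_0+\rho>0$. After multiplying $\pi_0$ and the $\nu_j$ by a constant close to $1$, both $\pi_0$ and $\pi_1$ are probability densities, and
\begin{equation}\label{p4}
\Big(\int y_1\pi_0\Big)^p\Big(\int y_1^q\pi_1\Big)^{1-p}>M .
\end{equation}
Let $(e^j,\beta_j,\lambda_j)$ be the parameters of $\cD_j$, and define on $\mathcal R$
\[
\widehat D_0=\sum\nu_j\,e^j\otimes e^j,\quad\widehat D_1=\sum\lambda_j\nu_j\,e^j\otimes e^j,\quad
\widehat{\mathbf v}=\sum2\sqrt{\lambda_j}\,\beta_j\nu_j\,e^j,\quad\widehat c=\sum\beta_j^2\nu_j .
\]
These satisfy \eqref{p1}, by the Cauchy--Schwarz inequality. Consider the vector field
\[
\mathbf m=-\big(\dv(\widehat D_1\nabla y_1)+\widehat{\mathbf v}\cdot\nabla y_1,\ \dv(\widehat D_0\nabla y_2)+\widehat c\,\big).
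\]
Integration by parts gives $\int\mathbf m\cdot\nabla H=\sum\int\nu_j\cD_jH$ for smooth $H$. In other words, $\rho=-\dv\mathbf m$.

Let $\Theta$ be smooth and nondecreasing, with $\Theta=0$ for $s\le0$ and $\Theta=1$ for $s\ge1$. Put $\pi_s=\pi_0+\Theta(s)\rho$, so that $\partial_s\pi_s+\dv(\Theta'\mathbf m)=0$. Let $Z(\cdot,0):[0,1]^2\to\mathcal R$ be the triangular diffeomorphism which carries Lebesgue measure to $\pi_0$, and let $Z$ evolve by $\partial_sZ=\Theta'\,(\mathbf m/\pi_s)(Z)$. Then $Z(\cdot,s)$ is a diffeomorphism carrying Lebesgue measure to $\pi_s$. Write $Z'$ for its Jacobian matrix and $\vartheta=\Theta'/\pi_s(Z)$, and set
\[
(h,\phi)=Z,\quad D_i=\vartheta\,(Z')^{-1}\widehat D_i(Z)(Z')^{-T},\quad\mathbf v=\vartheta\,(Z')^{-1}\widehat{\mathbf v}(Z),\quad c=\vartheta\,\widehat c(Z).
\]
Then \eqref{p1} persists and \eqref{p3} is \eqref{p4}. By a change of variables, $\dv(D_i\nabla(\varphi\circ Z))=\vartheta\,[\dv(\widehat D_i\nabla\varphi)]\circ Z$ for every smooth $\varphi$. Hence \eqref{p2} is the equation for $\partial_sZ$.

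In a collar of the boundary of the square the coefficients vanish and $Z$ does not depend on $s$. In a much thinner collar we interpolate between $Z$ and a fixed point of $\mathcal R$. This preserves \eqref{p1}--\eqref{p3} and allows a smooth periodic extension. Finally we let everything be independent of $x_3,\dots,x_{n-1}$, extending $D_i$ and $\mathbf v$ by zero entries.
\end{proof}

Next we work in the half-cylinder $\T\times(0,\infty)$, with points $(x,t)$. Here $t$ plays the role of $G$, and $e_n$ is the unit vector in the $t$ direction.

\begin{lemma}\label{block}
For every $M\ge1$ there are $\tau>1$, a smooth $\mathsf f>0$ on $\T$, and symmetric uniformly elliptic matrices $\mathsf A_0,\mathsf A_1$ on $\T\times(0,\infty)$, equal to $I$ for $t\notin(1/\tau,\tau)$, such that:
\begin{enumerate}
\item[(a)] $\mathsf A_0e_n=e_n$ and $K^{-1}\mathsf A_0\le\mathsf A_1\le K\mathsf A_0$.
\item[(b)] Let $\mathsf V=(2t)^{-2}|(\mathsf A_1-\mathsf A_0)e_n|^2_{\mathsf A_1^{-1}}$. The bounded solution of $\dv\mathsf A_0\nabla\mathsf P=-\mathsf V$ with zero data satisfies $0\le\mathsf P\le\ell$.
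\item[(c)] The bounded solution of $\dv\mathsf A_1\nabla\mathsf u=0$ with data $\mathsf f$ tends uniformly to a constant $\mathsf u_\infty$ as $t\to\infty$, and $\mathsf u_\infty^p(\int_\T\mathsf f^q)^{1-p}>M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the objects of Lemma \ref{parabolic}, and let $\mathsf f$ be the value of $h$ at $s=1$. For small $\eps>0$ substitute $s=\eps\log(1/t)$, and let $\tau=\exp(1/\eps)$. For $1/\tau<t<\tau$ define
\[
\mathsf A_0=\begin{pmatrix}a_0&0\\0&1\end{pmatrix},\qquad
\mathsf A_1=\begin{pmatrix}a_1&\gamma\\\gamma^T&1\end{pmatrix},\qquad
a_i=\frac{\eps}{t^2}(D_i+\eps I),\qquad\gamma=-\frac\eps t\,\mathbf v .
\]
Below, constants do not depend on $\eps$. By \eqref{p1}, $\mu:=a_1^{-1}\gamma\cdot\gamma\le4\eps c$. Hence $(1-\sqrt\mu)\mathsf A_0\le\mathsf A_1\le(1+\sqrt\mu)K_1\mathsf A_0$, which gives (a) for small $\eps$. Also $\mathsf V$ vanishes unless $1/\tau<t<1$, and
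\[
\mathsf V=\frac1{4t^2}\,\frac\mu{1-\mu}\le\frac{\eps c+C\eps^2}{t^2}.
\]

Write $\mathsf L_i=\dv\mathsf A_i\nabla$. The jumps of the tangential blocks across $t=1/\tau$ produce no singular terms. Since $\partial_t=-\eps t^{-1}\partial_s$, for $1/\tau<t<\tau$ we have
\begin{align*}
t^2\,\mathsf L_1h&=\eps\big[\partial_sh+\dv(D_1\nabla h)+\mathbf v\cdot\nabla h\big]+O(\eps^2),\\
t^2\,\mathsf L_0\phi&=\eps\big[\partial_s\phi+\dv(D_0\nabla\phi)\big]+O(\eps^2).
\end{align*}
For $t<1/\tau$ the functions $h$ and $\phi$ do not depend on $t$, so $\mathsf L_1h$ and $\mathsf L_0\phi$ are $O(1)$ there. As $\eps\tau\ge1$, it follows from \eqref{p2} that
\[
|\mathsf L_1h|\le\frac{C\eps^2}{(t+1/\tau)^2},\qquad\mathsf L_0\phi+\mathsf V\le\frac{C\eps^2}{(t+1/\tau)^2}\qquad\text{for }0<t<\tau .
\]
For a function $\chi$ of $t$ alone, $\mathsf L_0\chi=\chi''$ and $\mathsf L_1\chi=\chi''+\chi'\dv_x\gamma$. So for small $\eps$ the function $\sqrt t$ is a supersolution of $\mathsf L_1$, and $\mathsf L_i\log(1+\tau t)\le-\frac12(t+1/\tau)^{-2}$. The maximum principle in $\{0<t<\tau\}$ yields
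\[
|\mathsf u-h|\le C\eps^2\log(1+\tau t)+C\sqrt{t/\tau},\qquad
\mathsf P\le\phi+C\eps^2\log(1+\tau t)+\frac t\tau\sup\mathsf P .
\]
For $t\le1$ we have $\eps^2\log(1+\tau t)\le2\eps$. The supremum of $\mathsf P$ is attained in $\{t\le1\}$, and $\max\phi<\ell$, so (b) holds for small $\eps$.

For $t\ge1$ we have $\gamma=0$. Thus $\int_\T\mathsf u(x,t)\,dx$ is affine and bounded there, hence constant. Since $\mathsf u$ is harmonic for $t>\tau$, it converges uniformly to this constant. Now $t=1$ corresponds to $s=0$, so $\mathsf u_\infty$ differs by $O(\eps)$ from the first integral in \eqref{p3}. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\Om$ be the unit ball and let $G$ be the Green's function of the Laplacian with pole $0$. Near a boundary point use coordinates $(x,t)$ in a box $\Pi=\mathcal Q\times(0,t_0)$. Here $t=G$, and $x$ is a smooth chart of the sphere in which normalized surface measure is $dx$. In these coordinates the matrix of the Laplacian fixes $e_n$.

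Our matrices will be the identity outside $\Pi$. Inside $\Pi$ they will be specified in the coordinates $(x,t)$, always with $A_0e_n=e_n$. Then $A_0\nabla G=\nabla G$ in the original coordinates. Therefore $G$ is also the Green's function of $L_0$ with pole $0$, and $\om_0$ is normalized surface measure. Moreover $V\,dX=(2t)^{-2}|Ee_n|^2_{A_1^{-1}}\,dx\,dt$.

Choose $\theta\in(0,1)$ with $\ell+\theta\ell'<\ell'$. Choose continuous functions $\eta,\eta_0:\T\to[0,1]$ such that $\int\eta=\theta$, $\eta_0\not\equiv0$, and $\eta=1$ near $\supp\eta_0$. Apply Lemma \ref{block} with $M$ so large that
\begin{equation}\label{gain}
M\Big(\int\eta_0\Big)^p\Big(\int\eta_0^q\Big)^{1-p}>2 .
\end{equation}
All operators below have a common ellipticity constant. Lemma \ref{nta}(ii) and interior regularity then give equicontinuity, and hence the following stability property. If the coefficients are altered only in $\{t<t'\}$ and $t'\to0$, then solutions with fixed continuous data and a fixed bounded, compactly supported right-hand side converge uniformly to the unaltered ones.

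We construct inductively pairs $(A_0^j,A_1^j)$, equal to $I$ in $\mathcal Q\times(0,t_j)$, and functions $f_j,\chi_j\in C_c(\mathcal Q)$. We require that $0\le\chi_j\le1$, and that $f_j\ge0$ be nonzero and supported in the interior $O_j$ of $\{\chi_j=1\}$. Let $V^j$, $\Phi^j$, $J_p^j$ be the quantities associated with the $j$-th pair, and let $w^j$ be the $L_0^j$-solution with data $\chi_j$. We shall arrange that
\begin{equation}\label{induct}
\Phi^j+\ell'w^j<\ell'\quad\text{on the compact set }\supp V^j,\qquad J^{j+1}_p(f_{j+1})>2J_p^j(f_j).
\end{equation}
We start with $A^0_0=A^0_1=I$ in $\Pi$, so that $V^0=0$, and with any admissible $f_0,\chi_0$.

\emph{Step 1: inserting a layer.} Let $N$ be large. In $\mathcal Q\times(0,\tau/N)$ replace $A_0^j$ by $\mathsf A_0(Nx,Nt)$. In the same set replace $A^j_1$ by $\mathsf A_1(Nx,Nt)$ if $x\in O_j$, and by $\mathsf A_0(Nx,Nt)$ otherwise.

Let $u_N$ be the solution for the new $L_1$ with data $f_j(x)\mathsf f(Nx)$. If $P\in O_j$, then $u_N-f_j(P)\mathsf u(N\cdot)$ is a bounded solution in a fixed neighborhood of $P$, with boundary values $(f_j-f_j(P))\mathsf f(N\cdot)$. By Lemma \ref{nta}(ii) it tends to $0$ at $P$, uniformly in $N$. At the other boundary points the same is true of $u_N$ itself. So every locally uniform limit of $u_N$ is the $L_1^j$-solution with data $\mathsf u_\infty f_j$. By Lemma \ref{block}(c), for large $N$ the new pair satisfies
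\begin{equation}\label{stepJ}
J_p\big(f_j\,\mathsf f(N\cdot)\big)>MJ_p^j(f_j).
\end{equation}

Let $\Psi_N$ be the potential, for the new $L_0$, of the new part of $V\,dX$, which is $N^2\mathsf V(Nx,Nt)\mathbf 1_{O_j}(x)\,dx\,dt$. The support of this measure stays at a positive distance from $\Om\setminus(\mathcal Q\times(0,t_j))$. On the latter set, Lemma \ref{nta}(iv) therefore gives
\[
\Psi_N\le C\iint_{\mathcal Q\times(0,\infty)}tN^2\mathsf V(Nx,Nt)\,dx\,dt\le C,
\]
with $C$ independent of $N$. In $\mathcal Q\times(0,t_j)$ the function $\Psi_N-\mathsf P(N\cdot)$ is a subsolution which vanishes at $t=0$. By the maximum principle and Lemma \ref{nta}(ii), $\Psi_N$ is uniformly bounded, and $\Psi_N\le\ell+Ct^\alpha$ for $x$ near $\overline{O_j}$. Near the other boundary points $\Psi_N$ is a solution with zero data. Hence every locally uniform limit of $\Psi_N$ is at most $\ell w^j$.

Let $\Phi$ be the full new potential, and let $w$ be the new $L_0$-solution with data $\chi_j$. By stability, $\Phi-\Psi_N\to\Phi^j$ and $w\to w^j$ uniformly. Consequently
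\[
\Phi+\theta\ell'w\le
\begin{cases}\Phi^j+(\ell+\theta\ell')w^j+o(1)&\text{on }\supp V^j,\\
\ell+\theta\ell'+o(1)&\text{on the new part of }\supp V,
\end{cases}
\]
where in the second line we used that $\Phi^j$ vanishes on $\partial\Om$. We fix $N$ so that \eqref{stepJ} holds and both bounds are less than $\ell'$. The resulting pair is $(A_0^{j+1},A_1^{j+1})$.

\emph{Step 2: thinning.} Put $\chi_{j+1}=\chi_j\,\eta(N'x)$ and $f_{j+1}=f_j\,\mathsf f(Nx)\,\eta_0(N'x)$. The two new matrices agree near $\partial\Om$, so by Lemma \ref{nta}(iii) both elliptic measures are absolutely continuous. Hence $w^{j+1}\to\theta w$ locally uniformly as $N'\to\infty$. For the same reason, the factor $\eta_0(N'x)$ multiplies $J_p^{j+1}$ in the limit by $(\int\eta_0)^p(\int\eta_0^q)^{1-p}$. By Step 1 and \eqref{gain}, a large $N'$ gives the first part of \eqref{induct} for $j+1$, and also the second part. Finally we take $t_{j+1}<\min\{1/(\tau N),t_j/2\}$ so small that later alterations in $\{t<t_{j+1}\}$ change $J_p(f_{j+1})$ by a factor of at most $2$. This is possible by stability.

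The pairs are eventually constant on compact sets. Their limit $(A_0,A_1)$ is symmetric and uniformly elliptic, and $K^{-1}A_0\le A_1\le KA_0$. For this pair $J_p(f_j)\to\infty$. Thus $I_p=\infty$, and the conclusion of Theorem \ref{main} fails. On the other hand, $\Phi^j\le\ell'$ in $\Om$ by \eqref{induct} and the maximum principle. So for $i\le j$ the $L_0^j$-potential of $V^i$ is at most $\ell'$. Letting $j\to\infty$ by stability, and then $i\to\infty$ by monotone convergence, we obtain $\cP\le\ell'$.
\end{proof}

\section{The elliptic kernel for perturbations of the Laplacian}

In this last section $\Om$ is the unit ball and $A_0=I$. The explicit formula for $G$ shows that $\delta|\nabla\log G|\ge1$, and that $\delta|\nabla\log G|\to1$ at the boundary. The examples for Theorem \ref{laplace} are built from a harmonic function.

\begin{lemma}\label{riesz}
Let $p>1$ and $\ell>\kappa(p,1)$. There is a positive harmonic function $h$ in $\Om$ such that $\delta|\nabla\log h|$ is at most $1/2$ and tends to $0$ at the boundary, and such that
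\[
\sup_X\int_\Om G_0(X,Y)|\nabla\log h(Y)|^2\,dY\le\ell,\qquad\sup_{r<1}\int_{\partial\Om}h(rQ)^p\,d\sigma(Q)=\infty .
\]
\end{lemma}

\begin{proof}
Choose $p_1\in(1,p)$ with $\kappa_1:=\kappa(p_1,1)<\ell$. For $y<\kappa_1$ define $v=v(y)\in(0,1)$ and $W(y)$ by
\[
y=\kappa_1+v+\log(1-v),\qquad W=(1-p_1v)(1-v)^{-p_1}.
\]
Then $v(0)=1/p_1$, $W$ has the sign of $y$, $W'=p_1(p_1-1)(1-v)^{-p_1}$ and $vW''=-p_1W'$. With $\mu=\frac{p(p-1)}{p_1(p_1-1)}>1$, it follows that
\[
\mathcal E(y,s):=p(p-1)W+(2ps-1)W'+s^2W''=W'\Big[\mu(1-p_1v)-1+2ps-\frac{p_1s^2}v\Big].
\]
For $y\ge0$ and $s=v$ the bracket equals $(\mu-1)(1-p_1v)+2(p-p_1)v>0$. For $y$ close to $\kappa_1$ it is positive for all $s\in[0,v]$. Hence we can find an interval $\mathcal I=[-\eta,\kappa_1-\eta]$, with $\eta>0$ small, and a continuous function $s(y)$ on $\mathcal I$ which vanishes near the right endpoint, such that $\mathcal E(y,s(y))>0$ for $y\ge0$. Let $\chi:\mathcal I\to[0,1]$ be continuous, equal to $1$ for $y\ge0$ and to $0$ near the left endpoint.

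For $Z=(h,g)\in(0,\infty)\times\R$ put $y(Z)=\log h-g$. When $y=y(Z)\in\mathcal I$, let
\[
d(Z)=\chi(y)\,(h,\,1-s(y)),\qquad H(Z)=h^p\max\{W(y),0\}.
\]
We have $y(Z+\theta d)=y+\theta\chi s+\log(1+\theta\chi)-\theta\chi$. This equals $y$ near the left endpoint and is at most $y$ near the right one. So it stays in $\mathcal I$ for $|\theta|\le\epsilon_0$, if $\epsilon_0$ is small. For $y\ge0$, the second derivative of $(1+\theta)^pW(y(Z+\theta d))$ at $\theta=0$ is $\mathcal E(y,s(y))$. Taylor's formula therefore gives $c>0$ such that, for $\epsilon_0$ small,
\begin{equation}\label{submart}
\frac1{2\pi}\int_0^{2\pi}H\big(Z+\epsilon\cos\varphi\;d(Z)\big)\,d\varphi\ge(1+2c\epsilon^2)H(Z),\qquad0<\epsilon\le\epsilon_0 .
\end{equation}
For $y<0$ this inequality is trivial.

Let $\epsilon_j=\epsilon_0/\sqrt{j+1}$ and $\tau_j=8^{-j}\epsilon_0$. Starting from a constant $Z_0=(1,g_0)$ with $H(Z_0)>0$, define continuous functions $Z_j=(h_j,g_j)$ on the sphere by
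\[
Z_{j+1}(Q)=Z_j(Q)+\epsilon_j\cos(N_jQ_1)\,d(Z_j(Q)),
\]
and extend them harmonically. Note that $h_j\ge2^{-j}$. We choose $\delta_0=1$, $N_0$, $\delta_1$, $N_1,\dots$ in turn. For $j\ge1$, the number $\delta_j<\delta_{j-1}/2$ is so small that
\[
\int\big(|Z_j-Z_j(P)|+|d(Z_j)-d(Z_j(P))|\big)\,d\om_0^Y\le\tau_j\qquad\text{if }P\in\partial\Om,\ |Y-P|\le2\delta_j .
\]
Then $N_j$ is so large that $|Z_{j+1}-Z_j|\le\tau_j$ on $\{\delta\ge\delta_j/2\}$, and that
\[
\int H(Z_{j+1})\,d\sigma\ge(1+c\epsilon_j^2)\int H(Z_j)\,d\sigma .
\]
Both requirements can be met by the Riemann--Lebesgue lemma and \eqref{submart}. Since $\sum\epsilon_j^2=\infty$, we get $\int h_j^p\,d\sigma\to\infty$.

The $Z_j$ converge locally uniformly to a harmonic map $Z=(h,g)$. Suppose that $\delta_{j+1}\le\delta(X)\le\delta_j$, and let $P=Q_X$. For $Y\in B(X,\delta(X)/2)$ our choices give
\[
Z(Y)=Z_j(P)+\theta\,d(Z_j(P))+O(\tau_j)\qquad\text{with }|\theta|\le\epsilon_j .
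\]
In particular $h=h_j(P)(1+O(\epsilon_j))$ on this ball. So for $\epsilon_0$ small, $h$ is positive, $\delta|\nabla\log h|\le C\epsilon_j\le1/2$ at $X$, and the $L^p$ means of $h$ are unbounded. Moreover $y(Z)$ stays within $C\epsilon_0$ of $\mathcal I$, so its oscillation is at most $\ell$. Its Laplacian is $-|\nabla\log h|^2$, and the Riesz decomposition gives the bound for the potential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{laplace}]
For matrices as in the statement we have $\Lambda_*=1$ and $\cP\le\cN(A_1)/4$. The first assertion thus follows from Theorem \ref{main}.

For the second, put $\ell=\kappa(p,1)$, fix $\tilde p>p$, and take $h$ from Lemma \ref{riesz} for the exponent $\tilde p$. Let
\[
e=\frac{\nabla G}{|\nabla G|},\quad w=\frac{\nabla\log h}{|\nabla\log G|},\quad
R=w\otimes e+e\otimes w-(w\cdot e)I,\quad A=(I-R)(I+R)^{-1}.
\]
Then $Re=w$ and $Rw=|w|^2e$, and $R=-(w\cdot e)I$ on the orthogonal complement of $e$ and $w$. Hence $\|R\|=|w|\le\delta|\nabla\log h|$. Since $w\to0$ at the origin and at the boundary, $A$ is symmetric, elliptic, continuous on $\overline\Om$ and equal to $I$ on $\partial\Om$. From $\|A-I\|\le2|w|/(1-|w|)$ we get $\cN(A)\le4\ell$.

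By construction $A\nabla(hG)=h\nabla G-G\nabla h$, which is divergence free away from $0$. Also $hG\to0$ at the boundary, because $h\le C\delta^{-1/2}$. By the maximum principle, $hG$ is comparable near $\partial\Om$ to the Green's function of $\dv A\nabla$. Lemma \ref{nta}(i) then shows that the elliptic measure $\om_A$ satisfies
\[
\frac{\om_A(\Delta(Q,r))}{\sigma(\Delta(Q,r))}\simeq h((1-r)Q).
\]
So $\om_A$ has no density in $L^{\tilde p}(\sigma)$. By compactness there is a boundary point in no neighborhood of which it has such a density.

Apply this with $\tilde p=p+1/j$ to obtain matrices $A^{(j)}$ and points $Q_j$. After rotations, the $Q_j$ are the centers of disjoint balls $B_j$. Set
\[
A_1=I+\sum_j\varphi_j\,(A^{(j)}-I),
\]
where $0\le\varphi_j\le1$ is continuous, equal to $1$ near $Q_j$, and supported in a much smaller ball than $B_j$. We take this support so small that $E_j=\varphi_j(A^{(j)}-I)$ has norm at most $2^{-j}$, and that the potential of $\|E_j\|^2/\delta^2$ is at most $4\ell+2^{-j}$ everywhere and at most $2^{-j}$ outside $B_j$. The last requirement can be met because $\|A^{(j)}-I\|^2/\delta$ is integrable.

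For each fixed $j$, the part of this potential which comes from $\{\delta<r\}$ tends to $0$ uniformly outside $B_j$ as $r\to0$, and its supremum has limit at most $4\ell$. It follows that $\cN(A_1)\le4\ell$. The matrix $A_1$ is continuous and equals $I$ on $\partial\Om$. By Lemma \ref{nta}(iii), $\om_1$ has no density in $L^{p+1/j}(\sigma)$ for any $j$. Gehring's lemma then shows that $\om_1\notin B_p(\sigma)$, and the first assertion forces $\cN(A_1)=4\ell$.
\end{proof}

\end{document}
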